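\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PST}{\mathrm{PST}}
\renewcommand{\O}{\mathcal{O}}

\title{\textbf{Computing Homology from Compact Representations of\\ Simplicial Complexes in Quasi-Polynomial Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A simplicial complex can be stored through its maximal simplices or through its minimal non-faces, called blockers. Computing homology is NP-hard when the size of either list is taken as the input size. We show that it takes quasi-polynomial time in the size of the two lists together. If a complex of any dimension has $n$ vertices, $k$ maximal simplices and $b$ blockers, and $N=n+k+b$, then its integral homology groups and generating cycles can be computed deterministically in time $\exp(\O(\log^8 n\log^4 N))$. One list, or a membership oracle, suffices as input. Cup products and persistence barcodes are also obtained in quasi-polynomial time. The algorithm builds the Pinned Simplex Tree (PST), a small subtree of the Simplex Tree that carries all the homology. We also show that Betti numbers can reach $N^{\Omega(\log N)}$, and that a polynomial-time vanishing test would solve 3-SAT on $\nu$ variables in time $2^{\O(\sqrt\nu)}$.
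\end{abstract}

\section{Introduction}

A simplex of dimension $d$ has $2^{d+1}$ faces, so a simplicial complex with a short description may be far too large to write down. Data structures with one node per simplex, such as the Hasse diagram or the Simplex Tree of Boissonnat and Maria \cite{BM14}, are therefore confined to low dimension. Two ways around this have been studied.

Attali, Lieutier and Salinas \cite{ALS12} record what is missing from the complex, namely its blockers. Boissonnat, Karthik C.~S.\ and Tavenas \cite{BKT15} record the maximal simplices, in the Maximal Simplex Tree and the Simplex Array List. Their approach was later extended to filtrations \cite{BK16}. These structures support local operations such as membership queries and edge contractions. However, a complex is usually built in order to compute its homology, and one would like to do this without expanding it again.

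For each representation taken alone there is an obstacle. Kaibel and Pfetsch \cite{KP03} listed the complexity of homology from the maximal simplices as an open problem. Adamaszek and Stacho \cite{AS16} proved it NP-hard, and proved the same for the blockers. Computing the Euler characteristic from the maximal simplices is \#P-hard \cite{RS13}, and homology of flag complexes is $\mathrm{QMA}_1$-hard \cite{CK24}.

The situation changes when both lists are short. Fredman and Khachiyan \cite{FK96} showed that either list can be computed from the other in time quasi-polynomial in their combined size $N$. Lower and upper bounds for this conversion were recently improved \cite{KKW26,Dual26}. By a theorem of Ehrenfeucht and Haussler \cite{EH89}, membership in such a complex is decided by a decision tree of quasi-polynomial size, from which the Euler characteristic can be read. Forman \cite{For00} turned decision trees into discrete Morse functions (see also Jonsson \cite{Jon05}), so the Betti numbers are at most quasi-polynomial. These are the results closest to ours, and they do not give the homology. The boundary operator of the Morse complex is a sum over gradient paths, and the usual way of evaluating it may visit exponentially many simplices. Truncating the complex does not help either, since homology may lie in any degree. (Flag complexes are an easy exception: with $k$ maximal simplices, they have no homology above degree $\log k$.) To our knowledge, no subexponential algorithm in terms of $N$ was known in general.

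In this paper, we compute the integral homology, with generators, in time quasi-polynomial in $N$ (Theorem~\ref{main}). We do the same for cup products over a field, for persistence barcodes, and for a multigraded Betti number of a monomial ideal. Further, we show that polynomial time is impossible for listing generators, and unlikely even for deciding whether one group vanishes (Theorem~\ref{lower}).

The algorithm rests on a structural result (Theorem~\ref{compress}). The leaves of the decision tree partition the complex into intervals. We call a simplex pinned if a few nearby intervals together fix the status of every vertex. There are only quasi-polynomially many pinned simplices. We construct a chain homotopy that moves each simplex by a polylogarithmic Hamming distance, and that pushes every cycle into a small neighborhood of the pinned simplices. The homotopy itself is never computed. Its existence guarantees that linear algebra on this neighborhood gives the correct answer. Its construction borrows three tools from outside topology: entropy-regularized equilibria of games \cite{MP95}, sparse approximation of mixed strategies \cite{Alt94,LY94}, and rounding with shared random thresholds \cite{KT02}.

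\section{Two Compact Representations: Definitions and a Lower Bound}\label{S2}

Let $V=\{1,\dots,n\}$ with $n\ge2$. A simplicial complex $K$ is a non-empty family of subsets of $V$ that is closed under taking subsets. Thus $\emptyset\in K$. We do not require every singleton to belong to $K$. A \emph{blocker} is a minimal subset of $V$ that is not in $K$. (In \cite{ALS12} the graph of $K$ is stored separately and blockers have at least three vertices. This changes the count by at most $n^2$.) A \emph{gap} is the complement in $V$ of a maximal simplex. A set belongs to $K$ exactly when it is disjoint from some gap, and lies outside $K$ exactly when it contains some blocker. In particular, every blocker meets every gap.

\textbf{We write $k$ for the number of maximal simplices, $b$ for the number of blockers, and $N=n+k+b$.} The distance between two subsets of $V$ is the size of their symmetric difference. We abbreviate $\sigma\cup\{u\}$ and $\sigma\setminus\{u\}$ to $\sigma+u$ and $\sigma-u$, and $\log$ is in base $2$.

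We use the augmented chain complex $C(K)$, in which $C_p(K)$ has one basis element $[\sigma]$ for each simplex with $p+1$ vertices. Its homology is the reduced homology $\rH_p(K)$. Coefficients are in $\Z$, $\mathbb Q$ or a fixed finite field. Let $\varepsilon(u,\sigma)=(-1)^{|\{w\in\sigma:\,w<u\}|}$. On chains of the full simplex, define
\[
u\wedge[\sigma]=\begin{cases}\varepsilon(u,\sigma)[\sigma+u]&u\notin\sigma,\\0&u\in\sigma,\end{cases}
\qquad
\partial_u[\sigma]=\begin{cases}\varepsilon(u,\sigma)[\sigma-u]&u\in\sigma,\\0&u\notin\sigma.\end{cases}
\]
The boundary operator is $\partial=\sum_v\partial_v$, and for every chain $c$,
\begin{equation}\label{cone}
\partial_v(u\wedge c)+u\wedge\partial_vc=\begin{cases}c&u=v,\\0&u\ne v.\end{cases}
\end{equation}

We first show that a bound on $N$ does not make the problem polynomial. The construction uses a balanced AND--OR tree, which has been used for lower bounds on decision trees by Jukna et al.\ \cite{JRSW99}.

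\begin{theorem}\label{lower}
Given a CNF formula with $\nu$ variables and $c$ clauses, one can compute in time $2^{\O(\sqrt\nu)}(c+1)^{\O(1)}$ an integer $p$ and the maximal simplices and blockers of a complex $K$, such that $\rH_p(K;\Z)$ is free and its rank is the number of satisfying assignments. Moreover, there are complexes with $N$ arbitrarily large and a Betti number $N^{\Omega(\log N)}$.
\end{theorem}

\begin{proof}
Discard tautological clauses. By adding variables that are fixed by unit clauses, we may assume that $\nu=4^h$.

Let $X,X'$ be complexes on disjoint non-empty vertex sets. In the join $X*X'$, a set is a simplex if both of its parts are simplices. In the co-join $X\circledast X'$, it is a simplex if at least one part is. The join has $kk'$ maximal simplices and $b+b'$ blockers. The co-join has at most $k+k'$ maximal simplices and at most $bb'$ blockers.

Suppose that $X$ and $X'$ have free homology, concentrated in degrees $p$ and $p'$. Up to a shift of degree, $C(X*X')=C(X)\otimes C(X')$. By the K\"unneth formula, the homology of the join is $\rH_p(X)\otimes\rH_{p'}(X')$, in degree $p+p'+1$. For the co-join, let $\overline C(X)$ be the quotient of the chain complex of the full simplex by $C(X)$. Then $H_{j+1}(\overline C(X))\cong\rH_j(X)$, and $\overline C(X\circledast X')=\overline C(X)\otimes\overline C(X')$ up to the same shift. So the co-join has the same homology group, in degree $p+p'+2$. Both identifications commute with inclusions of subcomplexes.

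Give each variable three vertices $o,x_0,x_1$, and let $G$ consist of these three isolated points. The group $\rH_0(G)$ has the basis $e_0=[x_0]-[o]$, $e_1=[x_1]-[o]$. For $a\in\{0,1\}$, let $G^a\subset G$ consist of the points $o$ and $x_a$. Its homology is generated by $e_a$. Combine the $4^h$ copies of $G$ by applying the operation
\[
(X_1,X_2,X_3,X_4)\longmapsto(X_1*X_2)\circledast(X_3*X_4)
\]
in $h$ rounds, and call the result $Y$. Its homology is free and concentrated in one degree $p$, with a basis of tensors $e_{a_1}\otimes\dots\otimes e_{a_\nu}$ indexed by the assignments.

For the $j$th clause, define $Y_j\subseteq Y$ in the same way, but replace the copy of $G$ of each variable of the clause by $G^a$, where $a$ is the value that falsifies its literal. The homology of $Y_j$ is also concentrated in degree $p$. Its image in $\rH_p(Y)$ is spanned by the assignments that falsify the clause.

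Let $K$ be the union of $Y$ and of cones over $Y_1,\dots,Y_c$ with new apices $t_1,\dots,t_c$. The exact sequence of the pair $(K,Y)$ contains
\[
\bigoplus_j\rH_p(Y_j)\longrightarrow\rH_p(Y)\longrightarrow\rH_p(K)\longrightarrow\bigoplus_j\rH_{p-1}(Y_j)=0 .
\]
Hence $\rH_p(K)$ is free on the satisfying assignments.

It remains to bound the size. If each $X_i$ has at most $x$ maximal simplices and at most $x$ blockers, then one round gives at most $4x^2$ of each. Starting from $x=3$, we get at most $12^{2^h}=12^{\sqrt\nu}$ of each for $Y$ and for every $Y_j$. The maximal simplices of $K$ are among those of $Y$ and of the cones. Its blockers are among the blockers of $Y$, the blockers of $Y_j$ with $t_j$ added, and the pairs $\{t_i,t_j\}$. This gives the stated time. Finally, $Y$ itself has $N=2^{\O(\sqrt\nu)}$ and Betti number $2^\nu$.
\end{proof}

So an algorithm that decides whether $\rH_p(K)=0$ in time $\exp(\O(\log^{2-\epsilon}N))$, for some $0<\epsilon\le1$, would solve 3-SAT in time $2^{\O(\nu^{1-\epsilon/2})}$. The hypothesis that no such 3-SAT algorithm exists is the Weak Exponential Time Hypothesis, as used in \cite{Dual26}. We do not appeal to the Exponential Time Hypothesis itself, whose refutation has been announced (see \cite{MIT26}).

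\section{Ordered Partitions}\label{S3}

An \emph{interval} is a family $Q=\{\sigma: I\subseteq\sigma\subseteq I\cup A\}$, where $I$ and $A$ are disjoint subsets of $V$. The vertices of $A$ are \emph{free} in $Q$, and those of $D=V\setminus A$ are \emph{fixed} by $Q$. The distance $\dist(\sigma,Q)$ from $\sigma$ to the nearest member of $Q$ is the number of fixed vertices on which $\sigma$ and $I$ disagree.

An \emph{ordered partition} of $K$ is a partition into intervals $Q_1,\dots,Q_S$ such that $Q_1\cup\dots\cup Q_i$ is a complex for every $i$.

\begin{example}\label{ex}
The running example of \cite{BKT15} has maximal simplices $1345$, $2345$ and $136$. Its blockers are $12$, $26$, $46$ and $56$. It has an ordered partition into three intervals, with $(I,A)$ equal to $(\emptyset,2345)$, $(1,345)$ and $(6,13)$.
\end{example}

Ordered partitions come from decision trees. Each inner node of such a tree asks whether a vertex belongs to the input set, and no vertex is asked about twice on a path. The sets that reach a given leaf form an interval.

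\begin{lemma}\label{order}
Suppose that a decision tree decides membership in $K$. List its leaves in depth-first order, visiting the branch ``absent'' before the branch ``present''. Then the intervals of the accepting leaves form an ordered partition of $K$.
\end{lemma}

\begin{proof}
Let $v\in\sigma\in K$. If $v$ is not asked about on the path of $\sigma$, then $\sigma-v$ reaches the same leaf. Otherwise $\sigma-v$ leaves this path through a branch ``absent'' and reaches an earlier leaf. That leaf accepts because $\sigma-v\in K$.
\end{proof}

The next lemma is known \cite{EH89,FK96}. We include the short argument.

\begin{lemma}\label{tree}
From the maximal simplices and the blockers of $K$, one can construct in time $\exp(\O(\log n\log^2N))$ a decision tree for membership in $K$ with $\exp(\O(\log n\log^2N))$ leaves.
\end{lemma}

\begin{proof}
At a node of the tree, call a blocker \emph{live} if none of its vertices is known to be absent. Call a gap live if none of its vertices is known to be present. If no blocker is live, accept. If no gap is live, reject.

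Otherwise, every live blocker meets every live gap in an undecided vertex. Decide all the remaining vertices by fair coins. The resulting set contains a live blocker or avoids a live gap. By the union bound, one of these live sets has at most $\log N$ undecided vertices. One of those vertices lies in at least a $1/\log N$ fraction of the live sets of the other kind, and we ask about it. One of the two answers, which we call the good one, multiplies the product of the numbers of live blockers and live gaps by at most $1-1/\log N$. The other answer does not increase this product.

The product is initially at most $N^2$, so a path has at most $g=\O(\log^2N)$ good answers. A path has length at most $n$ and is determined by the positions of its good answers. Hence there are at most $(n+1)^g$ leaves.
\end{proof}

\section{Compression of the Chain Complex}\label{S4}

Throughout this section we fix an ordered partition $Q_1,\dots,Q_S$ of $K$. If $S=1$ then $K$ is a single simplex, so we assume that $S\ge2$. Let $A_i$ and $D_i$ be the sets of free and fixed vertices of $Q_i$. For $\sigma\in Q_i$ we write $A(\sigma)=A_i$.

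If one vertex is free in every interval, as vertex $3$ is in Example~\ref{ex}, then $K$ is a cone, and coning from that vertex contracts every cycle. In general the cone vertex has to depend on the interval. Coning then only pushes a cycle into earlier intervals. It must be repeated up to $S$ times, and the simplices may drift far from where they started. We will choose cone vertices so that few different ones are used in any ball. Since a simplex that keeps its dimension must gain a vertex for each one it loses, this bounds the drift however many steps are taken.

\subsection{Pinned Simplices}

We use the following integer parameters:
\begin{gather*}
t=\lceil\log n\rceil,\qquad \alpha=8\lceil\log n\rceil,\qquad \gamma=8\lceil\log S\rceil,\qquad s=8\alpha^2\lceil\log 4n\rceil,\\
\kappa=64(s+2)\lceil\log S\rceil,\qquad L=24\kappa+1,\qquad r=2\alpha\gamma L .
\end{gather*}
Thus $L=\O(\log^3n\log S)$ and $r=\O(\log^4n\log^2S)$. \textbf{We denote by $B(\sigma)$ the set of simplices of $K$ at distance at most $L$ from $\sigma$.}

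A simplex $\sigma\in K$ is \emph{pinned} if there are $t$ intervals of the partition, not necessarily distinct, that are all at distance at most $r$ from $\sigma$ and that together fix every vertex.

Every sequence of $t$ intervals that together fix every vertex defines a subset of $V$, its \emph{center}. The center gives each vertex the status, present or absent, that it has in the first interval of the sequence that fixes it. Let $\W$ be the set of simplices of $K$ at distance at most $tr+L$ from some center. Let $\W^+$ be the set of those at distance at most $tr+2L$ from some center.

\begin{lemma}\label{size}
If $\sigma$ is pinned then $B(\sigma)\subseteq\W$. If $\sigma\in\W$ then $B(\sigma)\subseteq\W^+$. The sets $\W$ and $\W^+$ have size $\exp(\O(\log^6n\log^2S))$, and they can be listed from the partition within the same time bound.
\end{lemma}

\begin{proof}
A pinned simplex disagrees with each of its $t$ intervals on at most $r$ fixed vertices. So it is at distance at most $tr$ from their center, and the two inclusions follow. There are at most $S^t$ centers. Each has at most $(n+1)^{tr+2L}$ subsets of $V$ within distance $tr+2L$. We list these subsets and keep those that lie in some $Q_i$.
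\end{proof}

\subsection{Choosing Cone Vertices}

We first attach to each simplex a probability distribution on the vertices. It varies slowly with the simplex, and it gives constant mass to the free vertices unless the simplex is pinned.

\begin{lemma}\label{weights}
There are probability vectors $\mu_\sigma$ on $V$, one for each $\sigma\in K$, and a set $\mathcal N$ of at most $S^s$ probability vectors on $V$, with the following properties.
\begin{enumerate}
\item If $\tau\in B(\sigma)$, then $\frac12\mu_\sigma(v)\le\mu_\tau(v)\le2\mu_\sigma(v)$ for all $v$.
\item For every $\sigma$ there is $\tilde\mu\in\mathcal N$ such that $\frac12\tilde\mu(v)\le\mu_\sigma(v)\le2\tilde\mu(v)$ for all $v$.
\item If $\sigma$ is not pinned, then $\mu_\sigma(A(\sigma))>1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a probability vector $\lambda=(\lambda_1,\dots,\lambda_S)$ on the intervals, put
\[
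\lambda(v)=\sum_{i:\,v\in D_i}\lambda_i,\qquad
\mu^\lambda(v)=\frac{e^{-\alpha\lambda(v)}}{\sum_w e^{-\alpha\lambda(w)}},\qquad
\Phi(\lambda)=-\frac1\alpha\ln\sum_w e^{-\alpha\lambda(w)} .
\]
The function $\Phi$ is concave, and $\partial\Phi/\partial\lambda_i=\mu^\lambda(D_i)$. We will use the following observation twice:
\begin{equation}\label{ratio}
\text{if }\ \max_v|\lambda(v)-\lambda'(v)|\le\frac1{4\alpha},\ \text{ then }\ \frac12\le\frac{\mu^{\lambda'}(v)}{\mu^{\lambda}(v)}\le2\ \text{ for all }v .
\end{equation}
Indeed, the numerator and the denominator of $\mu^\lambda(v)$ each change by a factor of at most $e^{1/4}$.

For $\sigma\in K$, let $\lambda^\sigma$ be the probability vector that maximizes
\[
\Phi(\lambda)-\frac1r\sum_i\lambda_i\dist(\sigma,Q_i)-\frac1\gamma\sum_i\lambda_i\ln\lambda_i ,
\]
and let $\mu_\sigma=\mu^{\lambda^\sigma}$. The objective is strictly concave, and its entropy term has infinite slope at the boundary. So the maximizer is unique and has positive entries. The first-order condition reads
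\begin{equation}\label{gibbs}
\ln\lambda^\sigma_i=\gamma g^\sigma_i+c_\sigma,\qquad\text{where }\ g_i^\sigma=\mu_\sigma(D_i)-\frac{\dist(\sigma,Q_i)}{r}
\end{equation}
and $c_\sigma$ does not depend on $i$.

\smallskip\noindent\emph{Property 1.} Let $\delta=\|\lambda^\sigma-\lambda^\tau\|_1$. Pinsker's inequality, applied in both directions, and (\ref{gibbs}) give
\[
\delta^2\le\sum_i(\lambda_i^\sigma-\lambda_i^\tau)(\ln\lambda_i^\sigma-\ln\lambda_i^\tau)=\gamma\sum_i(\lambda_i^\sigma-\lambda_i^\tau)(g_i^\sigma-g_i^\tau).
\]
Since $\Phi$ is concave, $\sum_i(\lambda_i^\sigma-\lambda_i^\tau)(\mu_\sigma(D_i)-\mu_\tau(D_i))\le0$. Also $|\dist(\sigma,Q_i)-\dist(\tau,Q_i)|\le L$ for all $i$. Hence $\delta^2\le\gamma\delta L/r$, that is, $\delta\le1/(2\alpha)$. It follows that $|\lambda^\sigma(v)-\lambda^\tau(v)|\le\delta/2\le1/(4\alpha)$ for all $v$, and (\ref{ratio}) applies.

\smallskip\noindent\emph{Property 2.} Let $\mathcal N$ consist of the vectors $\mu^{\tilde\lambda}$, where $\tilde\lambda$ is the empirical distribution of a sequence of $s$ intervals. Draw such a sequence independently from $\lambda^\sigma$. By Hoeffding's inequality, for each $v$,
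\[
\Pr\Big[|\tilde\lambda(v)-\lambda^\sigma(v)|>\tfrac1{4\alpha}\Big]\le2e^{-s/(8\alpha^2)}\le\frac1{2n}.
\]
So some sequence satisfies the hypothesis of (\ref{ratio}).

\smallskip\noindent\emph{Property 3.} Let $\pi$ be a probability vector on $m$ points with $\pi_j$ proportional to $e^{\eta x_j}$, where $\eta>0$. Then
\begin{equation}\label{soft}
\sum_j\pi_jx_j\ge\max_jx_j-\frac{\ln m}{\eta},
\end{equation}
because $\eta\sum_j\pi_jx_j-\sum_j\pi_j\ln\pi_j=\ln\sum_je^{\eta x_j}\ge\eta\max_jx_j$, and the entropy of $\pi$ is at most $\ln m$.

Suppose that $\mu_\sigma(A(\sigma))\le1/8$, and write $\lambda=\lambda^\sigma$. The interval that contains $\sigma$ has $g_i^\sigma\ge7/8$. By (\ref{gibbs}) and (\ref{soft}), we get $\sum_i\lambda_ig_i^\sigma\ge3/4$. Applying (\ref{soft}) to $\mu_\sigma$, with $x_v=-\lambda(v)$, gives
\[
\sum_i\lambda_i\,\mu_\sigma(D_i)=\sum_v\mu_\sigma(v)\lambda(v)\le\min_v\lambda(v)+\frac18 .
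\]
Therefore, for every vertex $v$,
\[
\lambda(v)-\frac1r\sum_i\lambda_i\dist(\sigma,Q_i)\ge\frac58 .
\]
Call an interval near if its distance from $\sigma$ is at most $r$. The subtracted term is at least the total mass of the intervals that are not near. So for every $v$, the near intervals that fix $v$ have mass at least $5/8$. Draw $t$ intervals independently from $\lambda$. The probability that some vertex is fixed by no near interval among them is at most $n(3/8)^t<1$. Hence at most $t$ near intervals together fix every vertex, and $\sigma$ is pinned.
\end{proof}

We now round these distributions to sets of permitted cone vertices.

\begin{lemma}\label{active}
There are sets $R(\sigma)\subseteq V$, one for each $\sigma\in K$, such that the following hold for every $\sigma\in K$.
\begin{enumerate}
\item The union of the sets $R(\tau)$ over $\tau\in B(\sigma)$ has at most $12\kappa$ elements.
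\item If $\sigma$ is not pinned, then some vertex $u\in A(\sigma)$ belongs to $R(\tau)$ for all $\tau\in B(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose independent thresholds $\theta_v$, uniform in $(0,1]$, and put $R(\sigma)=\{v:\theta_v\le\kappa\mu_\sigma(v)\}$. For $\tilde\mu\in\mathcal N$, let
\[
R^-(\tilde\mu)=\{v:\theta_v\le\kappa\tilde\mu(v)/4\},\qquad R^+(\tilde\mu)=\{v:\theta_v\le4\kappa\tilde\mu(v)\}.
\]
The size of $R^+(\tilde\mu)$ is a sum of independent indicators with mean at most $4\kappa$. It exceeds $12\kappa$ with probability at most $e^{4\kappa(e-1)-12\kappa}\le e^{-5\kappa}$. If $\tilde\mu(A_i)\ge1/16$, then $R^-(\tilde\mu)$ misses $A_i$ with probability at most $e^{-\kappa\tilde\mu(A_i)/4}\le e^{-\kappa/64}$. The total probability of these events, over all $\tilde\mu$ and $i$, is at most
\[
S^s\big(e^{-5\kappa}+Se^{-\kappa/64}\big)\le2S^{s+1}e^{-\kappa/64}<\frac2S\le1 .
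\]
Fix thresholds for which none of them occurs.

Given $\sigma$, take $\tilde\mu$ as in Property 2 of Lemma~\ref{weights}. Together with Property 1, it gives $R^-(\tilde\mu)\subseteq R(\tau)\subseteq R^+(\tilde\mu)$ for all $\tau\in B(\sigma)$. This proves the first claim. If $\sigma$ is not pinned, then $\tilde\mu(A(\sigma))\ge1/16$ by Property 3. So $R^-(\tilde\mu)$ meets $A(\sigma)$, which proves the second claim.
\end{proof}

\subsection{A Homotopy of Short Range}

A \emph{walk} is a sequence $\sigma_0,\sigma_1,\dots,\sigma_\ell$ of simplices of $K$, each with at least $|\sigma_0|-1$ vertices, in which $\sigma_{j+1}$ is obtained from $\sigma_j$ by deleting a vertex or by adding a vertex of $R(\sigma_j)$. The length of a walk is not restricted.

\begin{lemma}\label{walk}
A walk that starts at $\sigma_0$ stays in $B(\sigma_0)$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_0,\dots,\sigma_{j-1}\in B(\sigma_0)$. Every vertex of $\sigma_j\setminus\sigma_0$ was added at one of these simplices. By Lemma~\ref{active}, $|\sigma_j\setminus\sigma_0|\le12\kappa$. Since $|\sigma_j|\ge|\sigma_0|-1$, we also have $|\sigma_0\setminus\sigma_j|\le12\kappa+1$. So the distance from $\sigma_0$ to $\sigma_j$ is at most $24\kappa+1=L$.
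\end{proof}

\begin{theorem}\label{compress}
There are linear maps $\Pi:C_p(K)\to C_p(K)$ and $T:C_p(K)\to C_{p+1}(K)$, defined over $\Z$ for all $p$, such that
\[
\mathrm{id}-\Pi=\partial T+T\partial ,
\]
and such that the following hold.
\begin{enumerate}
\item The chain $\Pi[\sigma]$ is supported on $\W$, and it is zero unless $\sigma\in\W$.
\item The chain $T[\sigma]$ is supported on $B(\sigma)$.
\item If a subcomplex $K'$ is a union of intervals of the partition, then $\Pi$ and $T$ map $C(K')$ to itself.
\end{enumerate}
\end{theorem}

\begin{proof}
For each vertex $u$, define
\[
h_u[\sigma]=\begin{cases}u\wedge[\sigma]&\text{if }u\in A(\sigma)\cap R(\sigma),\\0&\text{otherwise,}\end{cases}
\qquad\qquad P_u=\mathrm{id}-\partial h_u-h_u\partial .
\]
Adding a free vertex does not change the interval of a simplex. So $h_u$ is a map on $C(K)$, and it preserves the span of each interval. Each $P_u$ commutes with $\partial$. Let
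\[
P=P_n\cdots P_2P_1,\qquad \Pi=P^S .
\]
Write $\Pi=P_{u_m}\cdots P_{u_1}$ with $m=nS$, and put $T=\sum_{j=1}^m h_{u_j}P_{u_{j-1}}\cdots P_{u_1}$. A telescoping sum gives $\mathrm{id}-\Pi=\partial T+T\partial$. Claim 3 holds because $\partial$ and all the $h_u$ preserve $C(K')$.

Each term of $P_u[\sigma]$ is $\sigma$ itself, or is obtained by adding a permitted vertex and then deleting a vertex, or by doing these two things in the other order. Consequently, if $\tau$ occurs in the image of $[\sigma]$ under any product of the maps $P_u$, then $|\tau|=|\sigma|$ and there is a walk from $\sigma$ to $\tau$. One more application of some $h_u$ extends this walk. Claim 2 now follows from Lemma~\ref{walk}.

Next we show that
\begin{equation}\label{drop}
\text{if $\sigma\in Q_i$ is not pinned, then $P[\sigma]$ is supported on $Q_1\cup\dots\cup Q_{i-1}$.}
\end{equation}
Let $F_i$ be the span of $Q_1\cup\dots\cup Q_i$, with $F_0=0$. The maps $\partial$ and $h_u$ preserve $F_i$ and $F_{i-1}$. They therefore act on the quotient $F_i/F_{i-1}$, which has the basis $Q_i$. Deleting a fixed vertex moves a simplex to an earlier interval, so $\partial$ acts on the quotient as $\bar\partial=\sum_{v\in A_i}\partial_v$. The map $P_u$ acts as $\bar P_u=\mathrm{id}-\bar\partial h_u-h_u\bar\partial$.

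By Lemma~\ref{active}, some $u\in A_i$ belongs to $R(\tau)$ for all $\tau\in B(\sigma)$. Let $\tau\in Q_i$ occur in $\bar P_{u-1}\cdots\bar P_1[\sigma]$. There is a walk from $\sigma$ to $\tau$. As $|\tau|=|\sigma|$, there is also a walk from $\sigma$ to $\tau-v$ for each $v\in\tau$. By Lemma~\ref{walk}, all these simplices lie in $B(\sigma)$. Thus $h_u$ agrees with $u\wedge{}$ on $[\tau]$ and on every term of $\bar\partial[\tau]$. Since $u\in A_i$, equation (\ref{cone}) gives
\[
\bar P_u[\tau]=[\tau]-\sum_{v\in A_i}\big(\partial_v(u\wedge[\tau])+u\wedge\partial_v[\tau]\big)=0 .
\]
So $\bar P_n\cdots\bar P_1[\sigma]=0$, which proves (\ref{drop}).

Finally, suppose that $\tau$ occurs in $\Pi[\sigma]$. Then there are simplices $\sigma=\sigma_0,\sigma_1,\dots,\sigma_S=\tau$ such that $\sigma_{j+1}$ occurs in $P[\sigma_j]$ for each $j<S$. If none of $\sigma_0,\dots,\sigma_{S-1}$ were pinned, then by (\ref{drop}) the index of the interval would decrease $S$ times. This is impossible, so some $\sigma_j$ is pinned. There are walks from $\sigma$ to $\sigma_j$ and from $\sigma_j$ to $\tau$. By Lemma~\ref{walk}, both $\sigma$ and $\tau$ are at distance at most $L$ from $\sigma_j$. By Lemma~\ref{size}, they lie in $\W$. This proves Claim 1.
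\end{proof}

\section{Pinned Simplex Tree}\label{S5}

\subsection{Construction}

The Simplex Tree is the trie of the simplices of $K$, each written as an increasing word. The \emph{Pinned Simplex Tree} $\PST(K)$ is its subtree formed by the words of $\W^+$ and their prefixes, with the members of $\W$ and $\W^+$ marked. To build it, we compute the decision tree of Lemma~\ref{tree}, take the ordered partition of Lemma~\ref{order}, and list $\W$ and $\W^+$ by Lemma~\ref{size}. We keep the decision tree for membership queries. Since $\log S=\O(\log n\log^2N)$, the construction time and the size are at most
\[
M=\exp\big(\O(\log^8n\log^4N)\big).
\]
The construction is deterministic. The objects $\mu_\sigma$, $R(\sigma)$, $\Pi$ and $T$ appear only in its analysis.

The sets $\W$ and $\W^+$ need not be subcomplexes, so boundaries are always taken in $K$. Let $Z_p$ be the group of $p$-cycles supported on $\W$. Let $E_p\subseteq Z_p$ consist of those that are boundaries of chains supported on $\W^+$.

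\begin{lemma}\label{iso}
The natural map $Z_p/E_p\to\rH_p(K)$ is an isomorphism.
\end{lemma}

\begin{proof}
For every cycle $z$, Theorem~\ref{compress} gives $z-\Pi z=\partial Tz$ and $\Pi z\in Z_p$. So the map is onto. If $z=\partial c$, then
\begin{equation}\label{fill}
z=\Pi\partial c+\partial Tz=\partial(\Pi c+Tz).
\end{equation}
The chain $\Pi c$ is supported on $\W$. If $z\in Z_p$, then $Tz$ is supported on $\W^+$ by Lemma~\ref{size}. Hence $z\in E_p$, and the map is injective.
\end{proof}

\begin{theorem}\label{main}
Given the maximal simplices and the blockers of a complex $K$, all the groups $\rH_p(K;\Z)$ can be computed deterministically, with explicit generating cycles, in time
\[
\exp\big(\O(\log^8n\log^4N)\big).
\]
The same holds over $\mathbb Q$ and over any fixed finite field. Given instead an ordered partition into $S\ge2$ intervals, the time is $\exp(\O(\log^6n\log^2S))$.
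\end{theorem}

\begin{proof}
Build $\PST(K)$ and write down the columns of $\partial$ indexed by $\W^+$. This matrix has entries $0,\pm1$ and at most $n|\W^+|$ non-zero rows. The group $Z_p$ is the kernel of a submatrix. The group $E_p$ is the image under $\partial$ of the $(p+1)$-chains on $\W^+$ whose boundary vanishes outside $\W$, and these chains form the kernel of another submatrix.

Hermite and Smith normal forms of integer matrices, with their transformation matrices, are computable in polynomial time \cite{KB79}. They give bases of these groups, and then the invariant factors and generators of $Z_p/E_p$. Over a field, Gaussian elimination suffices. The time is polynomial in $n|\W^+|$, and Lemma~\ref{iso} gives correctness.
\end{proof}

Only one of the two lists has to be supplied, and $N$ need not be known in advance.

\begin{corollary}\label{one}
The first time bound of Theorem~\ref{main} also holds when $K$ is given only by its maximal simplices, only by its blockers, or by a membership oracle.
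\end{corollary}

\begin{proof}
Either list provides a membership oracle. Given an oracle for a monotone Boolean function of $n$ variables, its minimal true sets and maximal false sets can be listed together in time $N^{o(\log N)}$, where $N$ is $n$ plus their total number. This is the joint generation procedure of \cite{BI95,GK99}, run with the duality test of \cite{FK96}. We apply it to the function ``$\sigma\notin K$''.
\end{proof}

The algorithm also applies to minimal free resolutions.

\begin{corollary}\label{ideal}
Let $J$ be a monomial ideal in $n$ variables, given by its generators and its irreducible components. Each multigraded Betti number $\beta_{i,\mathbf a}(J)$ can be computed in time quasi-polynomial in the size of the input.
\end{corollary}

\begin{proof}
We may assume that $x^{\mathbf a}\in J$, as otherwise the Betti number is zero. By Hochster's formula \cite[Theorem~1.34]{MS05}, it equals $\dim\rH_{i-1}(K)$, where $K$ consists of the subsets $\tau$ of the support of $\mathbf a$ with $x^{\mathbf a-\tau}\in J$. Every maximal simplex has the form $\{v:g_v<a_v\}$ for a generator $x^{\mathbf g}$. Every blocker has the form $\{v\in U:a_v=c_v\}$ for a component $\langle x_v^{c_v}:v\in U\rangle$. So both lists are no longer than the input, and Corollary~\ref{one} applies.
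\end{proof}

\subsection{Operations on the Pinned Simplex Tree}

We now work over a field. Let $d$ be the dimension of $K$ and $\beta_p=\dim\rH_p(K)$. In each degree $p$, let $z_1,\dots,z_{\beta_p}$ be the basis computed in Theorem~\ref{main}.

\medskip\noindent\textbf{Annotation.} There are cocycles $\phi_1,\dots,\phi_{\beta_p}$ with $\phi_i(z_i)=1$ and $\phi_i(z_j)=0$ for $i\ne j$. By Theorem~\ref{compress}, $\phi_i\circ\Pi$ is a cocycle that agrees with $\phi_i$ on all cycles and vanishes outside $\W$. So we may take each $\phi_i$ to be supported on $\W$. We find it by solving a linear system with at most $|\W|$ unknowns, one equation for each $(p+1)$-simplex that has a facet in $\W$, and one equation for each $z_j$.

At the node of each $\sigma\in\W$ we store the vector $(\phi_i(\sigma))_i$. This is an annotation in the sense of Busaryev et al.\ \cite{BCCDW12}. Every other simplex of $K$ has annotation zero.

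\medskip\noindent\textbf{Homology Class of a Cycle.} Let $z$ be any $p$-cycle of $K$ with $\ell$ simplices. Its coordinates in the basis are $\phi_1(z),\dots,\phi_{\beta_p}(z)$. We obtain them by looking up its simplices in the trie and adding their annotations, weighted by their coefficients.

\medskip\noindent\textbf{Filling.} If $z$ is a boundary, then by (\ref{fill}) it bounds a chain supported on $\W$ and on the balls $B(\sigma)$ around its own simplices. These contain at most $|\W|+\ell(n+1)^L$ simplices, and one linear system gives the chain.

\medskip\noindent\textbf{Cup Product.} Let $\phi$ and $\psi$ be basis cocycles of degrees $p,q\ge0$. The coordinates of $\phi\smile\psi$ are its values on the basis cycles of degree $p+q$. Each such cycle has at most $|\W|$ simplices. On each simplex, the value is the product of $\phi$ on the first $p+1$ vertices and $\psi$ on the last $q+1$ vertices.

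\medskip
Table~\ref{ops} collects the costs, counting a field operation as one step.

\begin{table}[!h]
\begin{center}
\begin{tabular}{|l|l|}\hline
\multicolumn{1}{|c|}{Operation}&\multicolumn{1}{c|}{Cost}\\\hline
Construction, with homology bases and annotations&$M^{\O(1)}$\\\hline
Membership of a simplex&$\O(n)$\\\hline
Homology class of a $p$-cycle with $\ell$ simplices&$\O(\ell(d\log n+\beta_p))$\\\hline
Filling of a boundary with $\ell$ simplices&$(\ell M)^{\O(1)}$\\\hline
Multiplication table of the cohomology ring&$M^{\O(1)}$\\\hline
\end{tabular}
\end{center}
\caption{Operations on PST, where $M=\exp(\O(\log^8n\log^4N))$.}\label{ops}
\end{table}

\subsection{Filtrations}

\begin{theorem}\label{persist}
Let $K_1\subseteq\dots\subseteq K_q$ be complexes on $V$, each given by its maximal simplices and its blockers. Let $N$ be $n$ plus the total length of these lists. The persistence barcodes of the filtration, in all degrees, can be computed in time $\exp(\O(\log^8n\log^4N\log^2(q+1)))$.
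\end{theorem}

\begin{proof}
Lemma~\ref{tree} gives a decision tree for each $K_i$. We find the first $i$ with $\sigma\in K_i$, or learn that there is none, by binary search with these trees, skipping questions that have already been answered. This is a decision tree with $\exp(\O(\log n\log^2N\log(q+1)))$ leaves. By Lemma~\ref{order}, it gives an ordered partition of $K_q$ in which every $K_i$ is a union of intervals. Construct $\W$ and $\W^+$ for this partition.

For $i\le j$, let $Z_p^i$ be the space of $p$-cycles supported on $\W\cap K_i$. Let $E_p^{i,j}$ be the subspace of those that bound a chain supported on $\W^+\cap K_j$. By Claim 3 of Theorem~\ref{compress}, the maps $\Pi$ and $T$ preserve $C(K_i)$ and $C(K_j)$. So every class of $\rH_p(K_i)$ has a representative in $Z_p^i$. By (\ref{fill}), such a representative bounds in $K_j$ exactly when it lies in $E_p^{i,j}$. Hence
\[
\operatorname{rank}\big(\rH_p(K_i)\to\rH_p(K_j)\big)=\dim Z_p^i-\dim E_p^{i,j}.
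\]
Gaussian elimination gives these ranks in the stated time. They determine the barcode by inclusion--exclusion \cite{ZC05}.
\end{proof}

\section{Discussion and Conclusion}

We have shown that the homology of a simplicial complex is carried by a set of simplices whose size is quasi-polynomial in the numbers of vertices, maximal simplices and blockers, and that this set can be listed directly. The hardness results of \cite{AS16} thus depend on one of the two lists being much longer than the other. When both are short, homology, cohomology and persistence can all be computed without expanding the complex, whatever its dimension. In particular, these problems are not NP-hard in this setting unless NP has quasi-polynomial-time algorithms.

The result has two limitations. First, it gives nothing when one of the lists is exponentially long. It therefore does not settle the question, underlying \cite{BKT15}, of a structure that is both compact and efficient for every complex with few maximal simplices. Second, the bound is asymptotic, and our parameters are much too large for direct use. The logarithm of the running time is $\O(\log^{12}N)$ in general, and $\log^{4+o(1)}N$ when $n$ is polylogarithmic in $N$. Theorem~\ref{lower} only forces $\Omega(\log^2N)$. We do not know the true exponent, or whether much smaller neighborhoods of the pinned simplices would already suffice.

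Theorem~\ref{compress} is a statement about chain complexes. It would be interesting to know whether one can also compute, in quasi-polynomial time, an explicit cell complex that is homotopy equivalent to $K$. Another natural question is whether homology remains hard when the size of the Minimal Simplex Automaton of \cite{BKT15} is taken as the input size.

\end{document}
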